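\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ft}{\widehat}
\newcommand{\ind}{\mathbf{1}}

\title[The Talbot effect for gKdV]{The Talbot effect for periodic generalized Korteweg-de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

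\begin{document}

\begin{abstract}
We prove the Talbot effect for the periodic generalized Korteweg-de Vries equations (gKdV) with an arbitrary polynomial nonlinearity and arbitrary data of bounded variation, on the whole lifespan of the solution. At rational times the solution is a finite combination of translates of the data, up to a function which is H\"older continuous of every order below one. At irrational times it is continuous, and its graph has the same fractal dimensions as that of the linear solution. Data with a jump lie outside $H^{1/2}(\T)$, where the known smoothing estimates for gKdV break down. Following Chapouto and Kishimoto, we replace Sobolev spaces by Fourier-Lebesgue spaces. In this setting we show that, after a translation, the nonlinear part of the solution gains any amount of regularity less than one derivative. This gain is optimal for every datum of bounded variation with a jump.
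\end{abstract}

\maketitle

\section{Introduction}

This paper concerns discontinuous solutions of the generalized Korteweg-de Vries equation (gKdV) on $\T=\R/2\pi\Z$:
\begin{equation}\label{gkdv}
\begin{cases}
\partial_t u+\partial_x^3u=\partial_xF(u),\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $u$ is real-valued and $F(u)=\sum_{d=0}^kc_du^d$ is a real polynomial of degree $k\geq2$. The choices $F=\pm u^2$ and $F=\pm u^3$ give the completely integrable KdV and mKdV equations. Our main interest is the non-integrable case $k\geq4$.

Let $S(t)=e^{-t\partial_x^3}$ be the Airy group and let $u_0$ have bounded variation, $u_0\in BV(\T)$. The regularity of $S(t)u_0$ depends on the arithmetic nature of $t$. If $t=2\pi p/q$ with $p\in\Z$ and $q\in\mathbb N$, then $e^{in^3t}$ is $q$-periodic in $n$, and therefore
\begin{equation}\label{revival}
S(t)u_0(x)=\sum_{j=0}^{q-1}G_j\,u_0\Big(x-\frac{2\pi j}{q}\Big),\qquad G_j=\frac1q\sum_{m=0}^{q-1}e^{2\pi i(pm^3+jm)/q}.
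\end{equation}
Thus the jumps of $u_0$ reappear. If $t/2\pi$ is irrational, then $S(t)u_0$ is continuous by a theorem of Oskolkov \cite{Osk}. If $u_0$ has a jump, then for almost every $t$ the graph of $S(t)u_0$ is a fractal with upper box dimension in $[\frac54,\frac74]$; see Chousionis-Erdo\u{g}an-Tzirakis \cite{CET}. This dichotomy is called the Talbot effect, or dispersive quantization \cite{BK,Olv}.

On the basis of numerical experiments, Chen and Olver \cite{CO1,CO2} suggested that the effect persists for nonlinear equations, whether integrable or not. Erdo\u{g}an and Tzirakis confirmed this for KdV \cite{ET1} and for the cubic Schr\"odinger equation \cite{ET2}, by showing that the nonlinear part of the solution is smoother than the data. See also \cite{McC} for Schr\"odinger equations with higher powers and \cite{Chen} for the Benjamin-Ono equation. To our knowledge, the question has remained open for \eqref{gkdv} with any $k\geq4$.

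The obstruction is the regularity of the data. A function of bounded variation with a jump belongs to $H^s(\T)$ exactly when $s<\frac12$. On the other hand, the local theory of Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT} requires $s\geq\frac12$, and they showed that the underlying multilinear estimate is false for $s<\frac12$. The best smoothing result for \eqref{gkdv}, due to Oh and Stefanov \cite{OS}, gains $\min(2s-1,1)-$ derivatives in $H^s(\T)$ for $s>\frac12$. This gain vanishes before one reaches discontinuous functions.

Chapouto and Kishimoto \cite{CK} met the same threshold in their proof of the invariance of the Gibbs measures for gKdV. Their key idea was to use the Fourier-Lebesgue spaces, with norms
\[
\|f\|_{\FL^{s,p}}=\|\jb{n}^s\ft f(n)\|_{\ell^p_n}.
\]
For $p>2$ and $\frac12<s<1-\frac1p$, these spaces contain the Brownian loop, but they exclude the counterexamples of \cite{CKSTT}, which concentrate on a few Fourier modes. A step function has Fourier coefficients of the same size as a Brownian loop, so the local well-posedness theorem of \cite{CK} applies to it. That theorem gives no information on continuity in $x$, because the spaces involved contain unbounded functions. We show that the change of spaces also restores smoothing, with a gain of almost a full derivative.

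Consider the Fr\'echet space
\[
\X=\bigcap_{s<1}\FL^{s,\infty}(\T).
\]
It contains $BV(\T)$ and embeds in $L^r(\T)$ for every $r<\infty$. Given a solution $u$, let
\begin{equation}\label{defh}
\gamma(t)=\frac1{2\pi}\int_0^t\!\int_\T F'(u)\,dx\,dt',\qquad h(t,x)=u(t,x)-\big(S(t)u_0\big)\big(x+\gamma(t)\big).
\end{equation}
Translation by $\gamma$ is the gauge transformation used in \cite{Bou93,St,CKSTT,CK}.

\begin{theorem}\label{th:smooth}
For every real-valued $u_0\in\X$, equation \eqref{gkdv} has a unique solution $u\in C(J;\X)$ on a maximal open interval $J\ni0$, with the following properties.

\noindent{\rm(a)} $h\in C(J;\FL^{\beta,1}(\T))$ for every $\beta<1$. In particular, $h(t)$ is H\"older continuous of every order $\beta<1$.

\noindent{\rm(b)} If $u_0^j\to u_0$ in $\X$ and $J'\subset J$ is a compact interval, then the solutions $u^j$ exist on $J'$ for large $j$ and converge to $u$ in $C(J';\X)$. For smooth data, $u$ is the classical solution.

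\noindent{\rm(c)} There is $s_0=s_0(k)<1$ such that $\|u(t)\|_{\FL^{s_0,\infty}}\to\infty$ at any finite endpoint of $J$.
\end{theorem}

\begin{remark}\label{rm:unique}
Uniqueness holds among the distributional solutions in $C(J;\X)$ for which the sequence $e^{-in^3t-in\gamma(t)}\ft h(t,n)$ belongs, locally in time, to the space $W^{3/4}$ of Definition~\ref{def:W}. By (b), $u$ is also the only limit of smooth solutions whose data converge to $u_0$ in $\X$. In particular, for $F=\pm u^k$ it agrees with the solution of \cite{CK}.
\end{remark}

Our main result follows. Graphs are regarded as subsets of $\T\times\R$.

\begin{theorem}\label{th:talbot}
Let $u_0\in BV(\T)$ be real-valued and let $t\in J$.

\noindent{\rm(a)} If $t=2\pi p/q$, then
\[
u(t,x)=\sum_{j=0}^{q-1}G_j\,u_0\Big(x+\gamma(t)-\frac{2\pi j}q\Big)+h(t,x),
\]
where $h(t)\in C^\beta(\T)$ for all $\beta<1$. The sum of the squares of the jumps of $u(t)$ equals that of $u_0$.

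\noindent{\rm(b)} If $t/2\pi$ is irrational, then $u(t)$ is continuous. Its graph has the same Hausdorff, lower box and upper box dimensions as the graph of $S(t)u_0$.
\end{theorem}

Hence every statement about these dimensions for the Airy equation, such as the bound from \cite{CET} quoted above, holds for gKdV. The range of $\beta$ in Theorem~\ref{th:smooth} cannot be enlarged.

\begin{theorem}\label{th:sharp}
Let $u_0\in BV(\T)$ be real-valued with at least one jump. Then
\[
\int_I\|h(t)\|_{\FL^{1,1}}\,dt=\infty
\]
for every interval $I\subset J$ of positive length.
\end{theorem}

We do not prove that $J=\R$ for every datum of bounded variation. For $k=4$, the global theory in $H^{1/2}(\T)$ of Bao and Wu \cite{BW} just misses such data. However, any configuration of jumps occurs in solutions with arbitrarily long lifespan.

\begin{corollary}\label{co:long}
Assume that $k\leq4$, or that $k$ is odd and $c_k>0$. For every real-valued $g\in BV(\T)$ and all $T,\delta>0$, there is a real trigonometric polynomial $f$ with $\|f\|_{L^2}<\delta$ such that $[-T,T]\subset J$ for the datum $u_0=g+f$.
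\end{corollary}

\begin{remark}
Almost every datum for the Gibbs measures of \cite{CK} lies in $\X$. For $2<p<\infty$, the corresponding solution is almost surely in $C(\R;\FL^{s,p})$ for all $s<1-\frac1p$, by \cite[Theorem~1.5]{CK}. Taking $1-\frac1p>s_0$ in Theorem~\ref{th:smooth}(c), we obtain $J=\R$. So the Gibbs dynamics is, for all times, a translated linear flow plus a function that is H\"older continuous of every order below one.
\end{remark}

To prove Theorem~\ref{th:smooth}, we split the gauged solution into a free wave and a remainder, as in \cite{Bou96}, and use the two ends of the Fourier-Lebesgue scale. The free wave is measured in $\FL^{1-,\infty}$. The remainder is measured in $\FL^{\beta,1}$, with a Wiener algebra norm in time. It is then an absolutely convergent sum of plane waves, and each estimate reduces to counting the frequencies of the free wave, which we do with the divisor bound as in \cite{Bou93}.

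The derivative in the nonlinearity is removed by one differentiation by parts, a method applied to KdV and gKdV in \cite{BIT,ET1,OS}. The phase function of gKdV does not factorize. As in \cite{CK}, we compare it with the phase function of KdV, and we divide only by the latter. This creates an error term, which we estimate by counting. In return, the one remaining term with no smoothing vanishes identically. For KdV, the corresponding cancellation is already present in \cite{Bou97,BIT}.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:not} contains the function spaces and the counting estimates. In Section~\ref{sec:nl} we state the main nonlinear estimate, deduce Theorem~\ref{th:smooth} from it, and then prove it. Theorems~\ref{th:talbot} and~\ref{th:sharp} and Corollary~\ref{co:long} are proved in Section~\ref{sec:talbot}. Appendix~\ref{ap:smooth} recalls a continuation criterion for smooth solutions.

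\section{Notations, function spaces and counting estimates}\label{sec:not}

We write $\jb{n}=1+|n|$ and $\ft f(n)=\frac1{2\pi}\int_\T e^{-inx}f\,dx$. We let $P_0f=\ft f(0)$, and $P_{\leq M}$ is the projection onto the frequencies $|n|\leq M$. Fourier-Lebesgue norms are applied both to functions and to sequences of Fourier coefficients. We use the parameters
\[
\tfrac34\leq\beta<1,\qquad\kappa=\tfrac{1-\beta}4,\qquad0<\eps=\eps(\beta,k)\ll\kappa^2.
\]
An exponent $O(\eps)$ is bounded by $C(k)\eps$. The constants in $\les$ may depend on $F$, $\beta$ and $\eps$.

\begin{definition}\label{def:W}
For a compact interval $I$, let $A(I)$ be the space of functions $g(t)=\int e^{it\lambda}d\nu(\lambda)$, $t\in I$, where $\nu$ is a finite complex measure on $\R$. The norm of $g$ is the infimum of the total variations of such measures. For a sequence of functions $w=(w_n)_{n\in\Z}$, set
\[
\|w\|_{W^\beta(I)}=\sum_n\jb{n}^\beta\|w_n\|_{A(I)}.
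\]
\end{definition}

The space $A(I)$ is a Banach algebra, with $C^1(I)\hookrightarrow A(I)$ and $\|g\|_{L^\infty}\leq\|g\|_{A(I)}$. Its norm is unchanged by multiplication by $e^{it\lambda}$ and by affine changes of the variable. For $0<T\leq1$, put
\[
D(\sigma)=\min(T,|\sigma|^{-1}).
\]

\begin{lemma}\label{lm:duhamel}
Let $|I|\leq T$, $t_0\in I$ and $g\in A(I)$. There is a positive measure $\nu$ of mass $\les\|g\|_{A(I)}$ such that, for all $\phi\in\R$,
\[
\bigg\|\int_{t_0}^te^{-it'\phi}g(t')\,dt'\bigg\|_{A(I)}\leq\int D(\phi-\lambda)\,d\nu(\lambda).
\]
\end{lemma}

\begin{proof}
By superposition and translation, it suffices to show that $\int_0^te^{it'\sigma}dt'$ has norm $\les D(\sigma)$ when $0\in I$. This function equals both $(e^{it\sigma}-1)/(i\sigma)$ and $\int_0^1te^{i\theta t\sigma}d\theta$, and $\|t\|_{A(I)}\les T$ by scaling.
\end{proof}

\begin{lemma}\label{lm:conv}
Let $y^{(1)},\dots,y^{(r)}$, $1\leq r\leq2k$, be non-negative sequences, each of which has norm at most one in $\FL^{1-\eps,\infty}$ or in $\FL^{3/4,1}$. For $K\geq1$, let
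\[
Y_K(q)=\sum_{\substack{n_1+\dots+n_r=q\\ \max_j\jb{n_j}\geq K}}y^{(1)}_{n_1}\cdots y^{(r)}_{n_r}.
\]
Then $\|Y_K\|_{\ell^2}\les K^{-\frac12+O(\eps)}$, and $Y_K(q)\leq C_qK^{-1+O(\eps)}$ for each $q\in\Z$.
\end{lemma}

\begin{proof}
Each sequence has $\ell^1$-norm $\les M^\eps$ on $\jb{n}\les M$, and $\ell^2$-norm $\les M^{-\frac12+\eps}$ on $\jb{n}\sim M$. Decompose the sum according to the dyadic size $M\gtrsim K$ of the largest frequency. Young's inequality gives the first bound. If $M\gg\jb{q}$, then two frequencies have size $\sim M$, and we place both in $\ell^2$ to get the second.
\end{proof}

\begin{lemma}\label{lm:count}
Let $a\in\Z$, $\lambda\in\R$ and $N\geq1$. The following bounds are uniform in $a$ and $\lambda$, and all sums are over integers.

\noindent{\rm(i)} If $a\neq0$, then $\sum_xD\big((a+x)^3-x^3-\lambda\big)\les T^{1/2}$.

\noindent{\rm(ii)} If $|a|\les N$, then $\sum D\big((a+x+y)^3-x^3-y^3-\lambda\big)\les N^\eps$, where the sum is over $|x|,|y|\les N$ with $(x+y)(a+x)(a+y)\neq0$.

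\noindent{\rm(iii)} $\sum D\big(x^3+y^3+x'^3-\lambda\big)\les N^\eps$, where the sum is over $|x|,|y|,|x'|\les N$ with $x+y+x'=a$ and $(x+y)(x+x')(y+x')\neq0$.
\end{lemma}

\begin{proof}
The polynomial $(a+x)^3-x^3$ is quadratic in $x$ with leading coefficient $3a$. It therefore takes values in a given interval of length $L\geq1$ for $O(L^{1/2})$ integers $x$. Summing over dyadic $L\geq T^{-1}$ gives (i).

In (ii), the argument of $D$ is a constant plus the non-zero integer
\[
Q=3(x+y)(a+x)(a+y)=O(N^3).
\]
By the divisor bound, each value of $Q$ arises from $O(N^{\eps/2})$ pairs $(x,y)$. The sum of $D$ over the possible values of $Q$ is $O(\log2N)$. Part (iii) follows in the same way from $a^3-x^3-y^3-x'^3=3(a-x)(a-y)(a-x')$.
\end{proof}

We also need the following elementary bound from \cite[Lemma~4.1]{CKSTT}:
\begin{equation}\label{cubes}
|n_1|\geq\dots\geq|n_r|,\quad n_1+\dots+n_r=0\quad\Longrightarrow\quad|n_1^3+\dots+n_r^3|\les|n_1n_2n_3|.
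\end{equation}

\section{Nonlinear estimates and smoothing}\label{sec:nl}

Write $u(t,x)=v(t,x+\gamma(t))$. Then \eqref{gkdv} is equivalent to the gauged equation
\[
\partial_tv+\partial_x^3v=\partial_xF(v)-P_0\big(F'(v)\big)\,\partial_xv.
\]
The coefficients $a_n(t)=e^{-in^3t}\ft v(t,n)$ satisfy
\begin{equation}\label{eqa}
\dot a_n=in\sum_{d=2}^kc_d\sum_{n_1+\dots+n_d=n}\chi\,e^{-it\phi}a_{n_1}\cdots a_{n_d},
\end{equation}
where
\[
\phi=n^3-n_1^3-\dots-n_d^3,\qquad\chi=1-\#\{j:n_j=n\}.
\]
We consider solutions of the form $a=z+w$ on an interval $I$, where $z\in\FL^{1-\eps,\infty}$ does not depend on time and $w\in W^{3/4}(I)$. By Lemma~\ref{lm:conv}, the series in \eqref{eqa} then converges absolutely in $A(I)$. In particular, each $w_n$ is $C^1$. We abbreviate $\|z\|=\|z\|_{\FL^{1-\eps,\infty}}$.

\begin{proposition}\label{prop:main}
For $\frac34\leq\beta<1$ and $R\geq1$, there is $T=T(R,\beta)\in(0,1]$ with the following property. Let $|I|\leq T$ and $t_0\in I$. If $z+w$ solves \eqref{eqa} on $I$, with $w\in W^\beta(I)$ and $\|z\|+\|w\|_{W^{3/4}(I)}\leq R$, then
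\begin{equation}\label{apriori}
\|w\|_{W^\beta(I)}\leq2\|w(t_0)\|_{\FL^{\beta,1}}+\tfrac12.
\end{equation}
If $\beta=\frac34$ and $z'+w'$ is a second such solution, then
\begin{equation}\label{diff}
\|w-w'\|_{W^{3/4}(I)}\leq2\|w(t_0)-w'(t_0)\|_{\FL^{3/4,1}}+\|z-z'\|.
\end{equation}
\end{proposition}

We first deduce Theorem~\ref{th:smooth} from this proposition.

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Let $s_0=1-\eps(\frac34,k)$, let $R=\|u_0\|_{\FL^{s_0,\infty}}+2$, and let $T_0=\frac12T(R,\frac34)$. We take $z=\ft u_0$, so that $w(0)=0$.

Suppose first that $u_0$ is smooth, and let $u$ be the classical solution. Since
\[
\|w_n\|_{A([-\tau,\tau])}=\|w_n(\tau\,\cdot)\|_{A([-1,1])},
\]
the quantity $\|w\|_{W^{3/4}([-\tau,\tau])}$ is continuous in $\tau$ and tends to $0$ as $\tau\to0$. By \eqref{apriori} and a continuity argument, it is at most $\frac12$ as long as $\tau\leq T_0$ and $u$ exists on $[-\tau,\tau]$. This gives $\|u(t)\|_{L^\infty}\leq\|u_0\|_{\FL^{0,1}}+1$. By Lemma~\ref{lm:kato}, $u$ exists on all of $[-T_0,T_0]$.

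For $u_0\in\X$, the smooth data $P_{\leq M}u_0$ converge to $u_0$ in $\X$. By \eqref{diff}, the corresponding remainders $w^M$ converge in $W^{3/4}([-T_0,T_0])$ to some $w$. By Lemma~\ref{lm:conv}, $z+w$ solves \eqref{eqa}.

Now fix $\beta\in[\frac34,1)$ and let $R_\beta=\|u_0\|_{\FL^{1-\eps(\beta,k),\infty}}+1$. We apply \eqref{apriori} to $w^M$ on consecutive subintervals of $[-T_0,T_0]$ of length at most $T(R_\beta,\beta)$. This bounds $\sup_t\|w^M(t)\|_{\FL^{\beta,1}}$ in terms of $\beta$ and $R_\beta$ only. The bound passes to $w$ by Fatou's lemma. Since $\beta<1$ is arbitrary, interpolation shows that $w\in C([-T_0,T_0];\FL^{\beta,1})$ for all $\beta<1$. Hence $v\in C([-T_0,T_0];\X)$. If $u_0^j\to u_0$ in $\X$, then these bounds, \eqref{diff} and interpolation show that $v^j\to v$ in $C([-T_0,T_0];\X)$.

Uniqueness follows from \eqref{diff} with $z=z'$. The construction can be restarted at any time $t_1$ with $a(t_1)$ in place of $z$. This changes $w$ by the constant sequence $w(t_1)$, which lies in $\FL^{\beta,1}$ for all $\beta<1$. So neither the uniqueness class nor the regularity of $w$ is affected. The length of each step depends only on $\|v(t_1)\|_{\FL^{s_0,\infty}}$. We thus obtain a maximal interval $J$, together with (b) and (c) for $v$.

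Finally, $P_0F'(u)=P_0F'(v)$, so $\gamma$ is determined by $v$ and depends continuously on it. Translations are isometric and act continuously on $\X$ and on $\FL^{\beta,1}$. Since $\ft h(t,n)=e^{in^3t+in\gamma(t)}w_n(t)$, all the claims for $u$ follow.
\end{proof}

The rest of this section is devoted to Proposition~\ref{prop:main}. We fix $\beta$, an interval $I$ with $|I|\leq T\leq1$, a time $t_0\in I$, and a large number $\Lambda$ to be chosen. Implicit constants do not depend on $T$ or $\Lambda$.

\subsection{Differentiation by parts}

We expand each factor in \eqref{eqa} as $z+w$. A \emph{labelled tuple} is a tuple $(n_1,\dots,n_r)\in\Z^r$, $r\leq2k-1$, in which each slot is marked either $z$ or $w$. We put
\[
n=\sum_jn_j,\qquad\phi=n^3-\sum_jn_j^3,\qquad\Pi(t)=\prod_jf^{(j)}_{n_j}(t).
\]
Here $f^{(j)}$ is a time-independent sequence in a $z$-slot, and an element of $W^\beta(I)$ in a $w$-slot. We allow different sequences in different slots in order to obtain \eqref{diff}. Let
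\[
\PP=\sum_i\|f^{(i)}\|_\beta\prod_{j\neq i}\|f^{(j)}\|_{3/4},
\]
where $\|\cdot\|_\beta$ and $\|\cdot\|_{3/4}$ denote the norms of $W^\beta(I)$ and $W^{3/4}(I)$ in a $w$-slot, and both denote the norm of $\FL^{1-\eps,\infty}$ in a $z$-slot. For a fixed length, a fixed labelling and a multiplier $\mathfrak m$, set
\[
\I(\mathfrak m)=\sum_{n_1,\dots,n_r}\jb{n}^\beta|\mathfrak m|\,\bigg\|\int_{t_0}^te^{-it'\phi}\Pi\,dt'\bigg\|_{A(I)}.
\]
We apply Lemma~\ref{lm:duhamel} to the product of the factors in the $w$-slots. It shows that $\I(\mathfrak m)\les\eta\PP$ provided that, for every $\lambda\in\R$ and every choice of the $w$-frequencies $|p_1|\geq|p_2|\geq\cdots$,
\begin{equation}\label{reduce}
\sum_{z\text{-frequencies}}\jb{n}^\beta|\mathfrak m|\,D(\phi-\lambda)\prod_{z\text{-slots}}\jb{n_j}^{-1+\eps}\les\eta\,\jb{p_1}^\beta\prod_{i\geq2}\jb{p_i}^{3/4}.
\end{equation}
If there is no $w$-slot, the right-hand side is $\eta$.

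Only tuples with $n\neq0$ and $\chi\neq0$ contribute to \eqref{eqa}. Such a tuple is called \emph{diagonal} if at least two of the $n_j$ equal $n$. Otherwise no $n_j$ equals $n$ and $\chi=1$, and the tuple is called \emph{off-diagonal}.

Given an off-diagonal labelled tuple, we delete two $z$-slots whose frequencies add up to zero, and we repeat this as long as possible, following some fixed rule. The deletions change neither $n$ nor $\phi$. The remaining slots are called \emph{active}, and they include all $w$-slots. We list their frequencies as $m_1,m_2,\dots$, with $|m_1|\geq|m_2|\geq\cdots$, breaking ties by position. If there are fewer than four, we append fictitious $w$-slots with frequency $0$ and value $1$. Let
\[
\ell=n-m_1\neq0,\qquad\psi=\ell^3-\sum_{j\geq2}m_j^3.
\]
Then $\phi=3nm_1\ell+\psi$, and \eqref{cubes} gives
\begin{equation}\label{psi}
|\psi|\les\jb{m_2}\jb{m_3}\big(|\ell|+\jb{m_4}\big).
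\end{equation}
We write $n=\phi b+\rho$, where
\begin{equation}\label{brho}
(b,\rho)=
\begin{cases}
\Big(\dfrac1{3m_1\ell},\,-\dfrac{\psi}{3m_1\ell}\Big)&\text{if }\jb{m_1}>\Lambda\text{ and }\jb{m_4}\leq\jb{m_1}^{1-\kappa},\\[2mm]
(0,\,n)&\text{otherwise}.
\end{cases}
\end{equation}
We set $b=\rho=0$ on all other tuples. For each off-diagonal tuple, integration by parts gives
\begin{equation}\label{ibp}
\int_{t_0}^tin\,e^{-it'\phi}\Pi\,dt'=\int_{t_0}^ti\rho\,e^{-it'\phi}\Pi\,dt'-\Big[b\,e^{-it'\phi}\Pi\Big]_{t_0}^t+\int_{t_0}^tb\,e^{-it'\phi}\dot\Pi\,dt'.
\end{equation}
Thus $w(t)-w(t_0)$ is the sum of the diagonal terms and of the three kinds of terms in \eqref{ibp}. The estimates below show that all these series converge absolutely, which justifies rearranging them.

\subsection{Resonant contributions}

We begin with the diagonal terms. They include $n|\ft v(n)|^2\ft v(n)$, which gains no regularity in $H^{1/2}(\T)$ but is $O(n^{-2})$ for data of bounded variation.

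\begin{lemma}\label{lm:diag}
$\I(n\chi\ind_{\rm diagonal})\les T\PP$.
\end{lemma}

\begin{proof}
Suppose that $n_1=n_2=n$, so that the other frequencies add up to $-n$. Let $y^{(j)}_n=\|f^{(j)}_n\|_{A(I)}$. We must bound
\[
T\sum_n\jb{n}^{1+\beta}y^{(1)}_ny^{(2)}_nY(-n),
\]
where $Y$ is the convolution of the remaining sequences. Normalize the norms $\|\cdot\|_{3/4}$ to one. One of the remaining frequencies has size $\gtrsim|n|$, so Lemma~\ref{lm:conv} shows that $Y$ has $\ell^2$-norm $\les N^{-\frac12+O(\eps)}$ on $\jb{n}\sim N$.

If the first two slots are $z$-slots, then by the Cauchy-Schwarz inequality the range $\jb{n}\sim N$ contributes $\les TN^{\beta-1+O(\eps)}$. This is summable over dyadic $N$. If the first slot, say, is a $w$-slot, we use
\[
\jb{n}\,y^{(2)}_nY(-n)\les\jb{n}^{1-\frac34-\frac12+O(\eps)}\les1
\]
and obtain the bound $T\|f^{(1)}\|_\beta$.
\end{proof}

\begin{lemma}\label{lm:rho}
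$\I(\rho)\les(\Lambda^{-\kappa^2}+C_\Lambda T)\PP$.
\end{lemma}

\begin{proof}
We verify \eqref{reduce}. There are finitely many possibilities for the positions of the deleted pairs and for the order of the active slots, and we fix one. The quantities $n$, $\phi$ and $\rho$ depend only on the active frequencies. Hence each deleted pair can be summed out, at the cost $\sum_m\jb{m}^{-2+2\eps}\les1$.

The tuples with $\jb{m_1}\leq\Lambda$ contribute at most $C_\Lambda T$. For the others, we restrict to dyadic ranges $\jb{m_j}\sim N_j$, with $N_1\gtrsim\Lambda$. We have $|n|\les N_1$, and \eqref{psi} and \eqref{brho} give
\begin{equation}\label{rhobd}
|\rho|\les\frac{N_2N_3}{N_1^{1-2\kappa}}+\frac{N_2N_3N_4}{N_1|\ell|}\,\ind_{\{N_4\les N_1^{1-\kappa}\}}.
\end{equation}
Indeed, if $\jb{m_4}>\jb{m_1}^{1-\kappa}$, then $N_2N_3\gtrsim N_1^{2-2\kappa}$ and the first term dominates $|n|$.

Let $\Sigma$ be the contribution of one dyadic block to the left-hand side of \eqref{reduce}, divided by the weights on the right-hand side. We write $\lessapprox$ for inequalities which hold up to a factor $N_1^{O(\eps)}$. Since $\eps\ll\kappa^2$, it suffices to prove
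\begin{equation}\label{goal}
\Sigma\lessapprox N_1^{-4\kappa^2}.
\end{equation}
We use the following rules.
\begin{itemize}
\item An active $w$-slot gives a factor $N_j^{-3/4}$, and the largest one gives $N_j^{-\beta}$. Its frequency is not summed.
\item An active $z$-slot gives a factor $\lessapprox N_j^{-1}$. Summing trivially over its frequency costs $N_j$. In particular, any slot contributes $\lessapprox1$ in total.
\item The factor $D(\phi-\lambda)$ allows us to sum over any one or two active $z$-frequencies at a cost $\lessapprox1$, the other frequencies being fixed.
\end{itemize}
The third rule is Lemma~\ref{lm:count}(i) and (ii). Their hypotheses hold because two active $z$-frequencies never add up to zero and no frequency equals $n$. In (i) we have $a=n-x$, and in (ii) we have $a+x=n-y$ and $a+y=n-x$.

We first consider the first term in \eqref{rhobd}.

\smallskip
\noindent\textbf{Case 1.1:} at most two of $m_1,m_2,m_3$ are in $z$-slots. We sum over these by the third rule. The slot of $m_1$ compensates the weight $\jb{n}^\beta$, and
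\[
\Sigma\lessapprox N_1^{2\kappa-1}(N_2N_3)^{1/4}\les N_1^{2\kappa-\frac12}.
\]

\noindent\textbf{Case 1.2:} $m_1,m_2,m_3$ are all in $z$-slots. We apply the third rule to $m_2,m_3$ and sum trivially over $m_1$. This gives $\Sigma\lessapprox N_1^{\beta-1+2\kappa}=N_1^{-2\kappa}$.

\smallskip
We now consider the second term in \eqref{rhobd}.

\smallskip
\noindent\textbf{Case 2.1:} at most two of $m_1,\dots,m_4$ are in $z$-slots. We drop the factor $|\ell|^{-1}$ and argue as in Case~1.1 to get
\[
\Sigma\lessapprox N_1^{-1}(N_2N_3N_4)^{1/4}\les N_1^{-1/4}.
\]

\noindent\textbf{Case 2.2:} $m_2,m_3,m_4$ are all in $z$-slots. Fix $\ell$ and all the other frequencies. Then $n$ and $m_2+m_3+m_4$ are fixed, and we sum over $m_2,m_3,m_4$ by Lemma~\ref{lm:count}(iii). The sum of $|\ell|^{-1}$ over $0<|\ell|\les N_1$ costs a logarithm. Hence $\Sigma\lessapprox N_1^{\beta-1}=N_1^{-4\kappa}$.

\smallskip
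\noindent\textbf{Case 2.3:} $m_1$ and exactly two of $m_2,m_3,m_4$ are in $z$-slots. Let $N_z$ be the size of the smaller of these two, and let $N_w$ be the size of the remaining one of $m_2,m_3,m_4$. The latter is the largest $w$-frequency. We drop $|\ell|^{-1}$, sum trivially over the $z$-frequency of size $N_z$, and apply the third rule to the other two. This gives
\[
\Sigma\lessapprox N_1^{\beta-2}N_zN_w^{1-\beta}=\frac{N_z}{N_1}\Big(\frac{N_w}{N_1}\Big)^{4\kappa}\les N_1^{-4\kappa^2},
\]
because $\min(N_z,N_w)\sim N_4\les N_1^{1-\kappa}$.

\smallskip
These cases are exhaustive. Since $\kappa\leq\frac1{16}$, each of the bounds implies \eqref{goal}.
\end{proof}

\subsection{Non-resonant contributions}

The boundary terms in \eqref{ibp} need no counting.

\begin{lemma}\label{lm:bdry}
$\sum_{n_1,\dots,n_r}\jb{n}^\beta|b|\,\|\Pi\|_{A(I)}\les\Lambda^{-\kappa}\PP$.
\end{lemma}

\begin{proof}
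If $\jb{m_1}\sim N_1$, then $\jb{n}^\beta|b|\les N_1^{\beta-1}=N_1^{-4\kappa}$. We sum out the deleted pairs as before. Each active slot is summed in $\ell^1$, at a cost $\les N_1^\eps$. It remains to sum over dyadic $N_1\gtrsim\Lambda$.
\end{proof}

We turn to the last term in \eqref{ibp}. The time derivative falls on a $w$-slot, say with frequency $p$. We replace $\dot w_p$ using \eqref{eqa}, and we again expand each factor as $z+w$. We call the original tuple \emph{outer} and the tuple coming from $\dot w_p$ \emph{inner}. Inserting the inner tuple in place of $p$ produces a \emph{composite} labelled tuple of length at most $2k-1$. Its sum is $n$, and its phase is the sum of the outer and inner phases.

Apart from the coefficients of $F$, the multiplier of the composite tuple is $ipb\chi'$, where $\chi'$ is the value of $\chi$ on the inner tuple. All $w$-slots are active, so $|p|\leq|m_1|$ and
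\begin{equation}\label{bounded}
|ipb\chi'|\les1.
\end{equation}

We divide the composite tuples into three classes. Let $\mathcal G$ be the set of labelled tuples which either have no $z$-slot, or whose $z$-frequency of largest modulus (the first one, in case of a tie) is different from $n$. Let $K_n=|n|^{1-2\kappa}$. Let $\mathcal E$ be the set of labelled tuples with $|n|\geq2\Lambda$ in which one $z$-slot has frequency $n$ and all other frequencies have modulus at most $K_n$. The sets $\mathcal G$ and $\mathcal E$ are disjoint. Let $\mathcal R$ be the set of the remaining tuples with $n\neq0$.

\begin{lemma}\label{lm:zero}
$\I(\ind_{\mathcal G})\les T^{1/2}\PP$ and $\I(\ind_{\mathcal R})\leq C_\Lambda T\PP$.
\end{lemma}

\begin{proof}
We verify \eqref{reduce} for $\mathcal G$. This is immediate if there is no $z$-slot. Otherwise, let $x$ be the $z$-frequency of largest modulus. Then $\jb{n}\les\jb{x}\jb{p_1}$. Every other $z$-frequency $m$ satisfies $\jb{m}^{-1+\eps}\leq\jb{m}^{-1-\eps}\jb{x}^{2\eps}$. The total power of $\jb{x}$ is therefore $\beta-1+O(\eps)<0$, and we discard it. We sum over $x$ by Lemma~\ref{lm:count}(i), with $a=n-x\neq0$. We then sum over the other $z$-frequencies using the weights $\jb{m}^{-1-\eps}$.

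For a tuple in $\mathcal R$, one $z$-slot has frequency $n$ and the other frequencies add up to zero. Moreover, either $|n|<2\Lambda$ or one of the other frequencies has modulus larger than $K_n$. The second bound of Lemma~\ref{lm:conv}, with $q=0$, gives
\[
\I(\ind_{\mathcal R})\les T\PP\bigg(C_\Lambda+\sum_{n\neq0}|n|^{\beta-1+\eps}K_n^{-1+O(\eps)}\bigg).
\]
The series converges, since its terms are $|n|^{-1-2\kappa+O(\eps)}$.
\end{proof}

Taken in absolute value, the terms from $\mathcal E$ are no smoother than $z$. The choice of $b$ makes them cancel.

\begin{lemma}\label{lm:cancel}
If $\Lambda$ is large enough in terms of $\beta$ and $k$, then for every solution $z+w$ and every $n$, the total contribution of $\mathcal E$ to the last term in \eqref{ibp} is zero.
\end{lemma}

\begin{proof}
Consider a composite tuple in $\mathcal E$. The outer tuple is off-diagonal, so the $z$-slot with frequency $n$ belongs to the inner tuple. Hence $p=n+O(kK_n)$, while all the other outer frequencies have modulus at most $K_n$. For large $\Lambda$ it follows that
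\[
m_1=p,\qquad\jb{m_1}>\Lambda,\qquad\jb{m_4}\leq\jb{K_n}\leq\jb{m_1}^{1-\kappa}.
\]
Thus $b=\frac1{3p\ell}$ with $\ell=n-p$, whatever the labels of the small frequencies are. The outer tuple is off-diagonal exactly when $\ell\neq0$. In that case no inner frequency equals $p$, so $\chi'=1$. The multiplier is therefore $\frac{i}{3\ell}$.

The small outer frequencies add up to $\ell$, and the small inner frequencies add up to $-\ell$. The phase of the composite tuple is minus the sum of the cubes of all the small frequencies. We now sum over the outer and inner degrees $d$ and $d'$, the $d$ positions of $p$, the $d'$ positions of $n$, and the labels and frequencies of the small slots. With $V_n=F'(P_{\leq K_n}v)$, the integrand in time becomes
\[
\frac i3\,z_n\sum_{\ell\neq0}\frac1\ell\,\ft{V_n}(t,\ell)\,\ft{V_n}(t,-\ell).
\]
This is a finite sum whose summand is odd in $\ell$, so it vanishes.
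\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lm:cancel}, we may discard $\mathcal E$. Then $w-w(t_0)$ is a finite sum of multilinear expressions in $z$ and $w$, of degree at most $2k-1$, whose multipliers do not depend on the solution. By Lemmas~\ref{lm:diag}--\ref{lm:zero} and \eqref{bounded}, each of them is bounded in $W^\beta(I)$ by $\eta\PP$, where
\[
\eta\les\Lambda^{-\kappa^2}+C_\Lambda T^{1/2}.
\]
Moreover, $\PP\les R^{2k-2}(\|z\|+\|w\|_{W^\beta(I)})$. Choosing first $\Lambda$ large and then $T$ small, we obtain
\[
\|w\|_{W^\beta(I)}\leq\|w(t_0)\|_{\FL^{\beta,1}}+\frac1{4R}\big(\|z\|+\|w\|_{W^\beta(I)}\big),
\]
which implies \eqref{apriori}. For $\beta=\frac34$, multilinearity gives the same inequality with $z-z'$ and $w-w'$ in place of $z$ and $w$. This implies \eqref{diff}.
\end{proof}

\section{The Talbot effect and optimality of the smoothing}\label{sec:talbot}

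We use Wiener's lemma in the following form. If $g\in BV(\T)$, then $im\ft g(m)$ are the Fourier coefficients of the measure $dg$, and hence
\begin{equation}\label{wiener}
\lim_{N\to\infty}\frac1N\sum_{N\leq m<2N}|m\ft g(m)|^2=\frac1{4\pi^2}\sum_{x\in\T}|g(x+)-g(x-)|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:talbot}]
By Theorem~\ref{th:smooth}, $u(t,x)=(S(t)u_0)(x+\gamma(t))+h(t,x)$, where $h(t)\in C^\beta(\T)$ for all $\beta<1$.

If $t=2\pi p/q$, the formula in (a) follows from \eqref{revival}. In this case $S(t)u_0\in BV(\T)$, and its Fourier coefficients have the same moduli as those of $u_0$. The statement on the jumps then follows from \eqref{wiener}.

If $t/2\pi$ is irrational, then $S(t)u_0$ is continuous by Oskolkov's theorem \cite{Osk}, and so is $u(t)$. The map
\[
(x,y)\longmapsto\big(x-\gamma(t),\,y+h(t,x-\gamma(t))\big)
\]
sends the graph of $S(t)u_0$ onto the graph of $u(t)$. On bounded sets, this map and its inverse are H\"older continuous of every order $\beta<1$. A $\beta$-H\"older map increases each of the three dimensions by at most a factor $1/\beta$. Letting $\beta\to1$ proves (b).
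\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Shrinking $I$, we may assume that it is compact, that $|I|\leq1$, and that $w\in W^{3/4}(I)$. We use the notation of Section~\ref{sec:nl} with $\beta=\frac34$, $T=1$ and $z=\ft u_0$.

Pick $t_1$ in the interior of $I$ with $t_1/2\pi$ irrational. The function $v(t_1)$ is continuous. It is not constant, since otherwise $z$ would be summable and $u_0$ would have no jump. As $F'$ is a non-constant polynomial, $F'(v(t_1))$ is not constant either. Hence there are $\ell\neq0$ and a smooth function $\varphi$, supported in the interior of $I$, such that
\[
c=\int\varphi(t)\,\ft{F'(v)}(t,\ell)\,dt\neq0.
\]
Let $N$ be large. For $N\leq m<2N$ and $n=m+\ell$, define
\[
L_m=\int\varphi(t)\,e^{it(n^3-m^3)}\,\dot w_n(t)\,dt.
\]
Integration by parts gives
\begin{equation}\label{upper}
|L_m|\les N^2\int_I|w_{m+\ell}(t)|\,dt.
\end{equation}

For a lower bound, we insert \eqref{eqa} into $L_m$ and expand in labelled tuples. We regard $e^{it\ell^3}\varphi(t)$ as one more $w$-slot, with frequency $-\ell$. The enlarged tuple has sum $m$, and the oscillation in the integral is given by its phase. There are three kinds of terms.

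First, consider the enlarged tuples in $\mathcal G$. By Lemma~\ref{lm:zero}, their contribution to $\sum_m|L_m|$ is $O(N\cdot N^{-3/4})$. In all other tuples, one $z$-slot has frequency $m$, and the other original frequencies add up to $\ell$.

Second, suppose that one of these other frequencies has modulus larger than $N^{1/2}$. We use Lemma~\ref{lm:conv} with $q=\ell$, together with $\sum_{N\leq m<2N}|z_m|\les1$. The contribution to $\sum_m|L_m|$ is $O(N^{3/4})$.

Third, suppose that they all have modulus at most $N^{1/2}$. Then $\chi=1$, and these terms add up to
\[
in\,z_m\int\varphi(t)\,\ft{F'(P_{\leq N^{1/2}}v)}(t,\ell)\,dt=in\,z_m\big(c+O(N^{-1/4})\big),
\]
again by Lemma~\ref{lm:conv}.

The sequence $mz_m$ is bounded and $u_0$ has a jump. So \eqref{wiener} gives $\sum_{N\leq m<2N}|mz_m|\gtrsim N$. Altogether, $\sum_m|L_m|\gtrsim N$ for all large $N$. Combining this with \eqref{upper}, we find
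\[
\int_I\sum_{N\leq m<2N}N|w_{m+\ell}(t)|\,dt\gtrsim1.
\]
Since $|w_n(t)|=|\ft h(t,n)|$, the theorem follows by summing over dyadic $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:long}]
Choose $M$ with $\|g-P_{\leq M}g\|_{L^2}<\delta$. The solution with the smooth datum $P_{\leq M}g$ is global by Lemma~\ref{lm:kato}. The data $g+f$, with $f=P_{\leq M}g-P_{\leq M'}g$, converge to $P_{\leq M}g$ in $\X$ as $M'\to\infty$, and $\|f\|_{L^2}<\delta$ for $M'\geq M$. We conclude by Theorem~\ref{th:smooth}(b).
\end{proof}

\appendix

\section{Continuation of smooth solutions}\label{ap:smooth}

By the classical theory of Kato \cite{Kato}, smooth data give rise to a unique smooth solution of \eqref{gkdv}, which continues as long as its $H^2$-norm stays bounded. The following consequence is well known. We include the short proof.

\begin{lemma}\label{lm:kato}
A smooth solution of \eqref{gkdv} continues as long as its $L^\infty$-norm stays bounded. It is global if $k\leq4$, or if $k$ is odd and $c_k>0$.
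\end{lemma}

\begin{proof}
Let $G'=F$. The mass $\int u^2\,dx$ and the energy $\int\big(\frac12u_x^2+G(u)\big)dx$ are conserved. Hence a bound in $L^\infty$ gives a bound in $H^1$. Integration by parts shows that
\[
\frac d{dt}\int\Big(u_{xx}^2+\frac53F'(u)u_x^2\Big)dx=\int\Big(\frac53F'(u)F''(u)u_x^3-\frac1{12}F^{(4)}(u)u_x^5\Big)dx.
\]
Since $\|u_x\|_{L^\infty}^2\les\|u_x\|_{L^2}\|u_{xx}\|_{L^2}$, the right-hand side is $O(1+\|u_{xx}\|_{L^2}^{3/2})$. Gronwall's inequality then bounds the $H^2$-norm on finite intervals.

If $k$ is odd and $c_k>0$, then $G$ is bounded below. If $k\leq4$, we have $\|u\|_{L^5}^5\les\|u\|_{L^2}^{7/2}\|u\|_{H^1}^{3/2}$. In both cases the mass and the energy control the $H^1$-norm, and hence the $L^\infty$-norm.
\end{proof}

\end{document}
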